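\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\B}{\mathbb B}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}
\newcommand{\CL}{\mathrm{CL}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\TR}{\operatorname{TR}}
\newcommand{\fTR}{\overline{\operatorname{TR}}}
\newcommand{\DF}{\operatorname{DF}}
\newcommand{\SF}{\operatorname{SF}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\res}{\operatorname{res}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
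\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title[Clifford suspension and divisor flows]{Clifford suspension of pseudodifferential operators and divisor flows}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 58J30, 58J28; Secondary 46L80, 58J40}

\begin{abstract}
Lesch, Moscovici and Pflaum expressed the spectral flow of a path of first order self-adjoint elliptic differential operators as the divisor flow of its Clifford suspension. We prove this for pseudodifferential operators of any positive order and for any number of parameters, without enlarging the parametric calculus. The suspension we construct has higher eta invariant exactly equal to the spectral one. We also prove the converse: up to bundle maps, every admissible path of parametric operators is stably homotopic to a Clifford suspension, and every higher eta invariant is a spectral eta invariant plus a local term. This follows from a Bott periodicity theorem for the whole calculus, valid for families. The same theorem gives the limit of the converse: on an orientable manifold it holds for all families if and only if the Euler characteristic vanishes.
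\end{abstract}

\maketitle

\section*{Introduction}

The spectral flow of a path of self-adjoint elliptic operators is what remains of the change in the $\eta$-invariant of \textsc{Atiyah--Patodi--Singer} \cite{APS} once the local variation has been subtracted. \textsc{Melrose} \cite{Mel} found the same pattern for operators that depend symbolically on a real parameter. There the $\eta$-invariant is a regularized winding number, and the remaining integer is the \emph{divisor flow}. \textsc{Lesch--Pflaum} \cite{LP} extended the $\eta$-invariant to an odd number of parameters. \textsc{Lesch--Moscovici--Pflaum} \cite{LMP} then obtained $\eta$-invariants $\eta_p$ and divisor flows for every number $p\ge1$ of parameters from a relative pairing in cyclic cohomology. This gives a sequence of theories, in which the spectral one ought to be the member with $p=0$.

In this paper we determine in what sense this is true. We suspend arbitrary self-adjoint elliptic operators in a way that preserves both the $\eta$-invariant and the flow, and we find exactly which parametric operators, and which families of them, arise in this way.

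Let $M$ be a closed manifold and let $\CL^m(M,E;\R^p)$ be the space of classical parameter dependent operators of order $m$ on a bundle $E$. There are two main results in \cite{LMP}. The first (Theorem 2.12 there) says that the divisor flows realize the Bott isomorphisms on the $K$-theory of the ideal of smoothing operators, compatibly with the suspension of that ideal. The second (Theorems 3.1 and 3.4 there) says that the spectral flow of a path $D_s$ of first order \emph{differential} operators is the divisor flow of $D_s+c(\mu)$, where $c$ is Clifford multiplication. The restriction to differential operators cannot simply be dropped, because $D+c(\mu)$ is otherwise not in the calculus. It is also a real loss: on the $2$-torus, first order differential operators reach no class of infinite order (Remark \ref{rem:diff}).

Our first result removes the restriction. For a self-adjoint elliptic pseudodifferential operator $D$ of order $m>0$ we show that
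\[
 \sgn(D)\,|D|^{1/m}\exp\bigl(-|\mu|^2|D|^{-2/m}\bigr)+c(\mu),
\]
modified on finitely many eigenspaces, belongs to the calculus. From it one obtains, for invertible $D$, a unitary ($p$ odd) or a projection ($p$ even) $\Sigma D$ of order zero. Theorems \ref{thm:eta} and \ref{thm:flow} state that
\[
 \eta_p(\Sigma D)=\eta(D),\qquad \DF\bigl((\Sigma D_s)\bigr)=\SF\bigl((D_s)\bigr)
 \qquad\text{for all }p\ge1,\ m>0 .
\]
No local correction appears in the first identity. The second holds for every Clifford suspension in the sense of Definition \ref{def:susp}, and so contains the theorems of \cite{LMP}.

One would then like $\Sigma$ to be a bijection on stable homotopy classes, for families over any base. To decide this we extend Bott periodicity from the smoothing ideal to the whole calculus. Theorem \ref{thm:deform} compares the parametric algebra, by an explicit deformation, with a topological suspension of the ordinary pseudodifferential algebra. A canonical comparison of this kind was asked for in \cite[Remark 2.1]{LMP}. It follows that the theories with $p\ge1$ are all isomorphic (Theorem \ref{thm:period}), and that $\Sigma$ is injective with a computable cokernel (Theorem \ref{thm:exact}). The cokernel vanishes for single operators and for paths on every $M$. For orientable $M$ it vanishes for all families of operators on $M$ if and only if $\chi(M)=0$; otherwise it is already nonzero for loops (Theorem \ref{thm:euler}). In particular every divisor flow is the spectral flow of a desuspended path, and every $\eta_p$ is a spectral $\eta$-invariant plus a local term (Theorem \ref{thm:converse}).

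The closest earlier work beyond \cite{LP,LMP} is by \textsc{Melrose--Rochon} \cite{MR1,MR2}. They place $D+i\mu$, for a first order pseudodifferential $D$, in a larger calculus of product type, and prove that its suspended $\eta$-invariant is $\eta(D)$. They also treat families with one parameter, and prove periodicity results for determinants defined by a star product. The $K$-groups of parametric algebras were computed by \textsc{Melrose--Nistor} \cite{MN} and, for $p=1$, by \textsc{Moroianu} \cite{Mor}. Stable classes of self-adjoint symbols were identified with $K^1_c(T^*M)$ in \cite{APS}. What we add to these computations is an explicit comparison map, valid for families that are invertible over part of the base, and its identification with the Clifford suspension. We use asymptotic morphisms as in \textsc{Connes--Higson} \cite{CH}. The role of $\log(1+\Delta)$ in the deformation is related to the crossed product construction of \textsc{Debord--Skandalis} \cite{DS}, and mapping cones are used in a similar way by \textsc{Melo--Schick--Schrohe} \cite{MSS}.

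\tableofcontents

\section{Higher eta invariants and divisor flows}

\subsection{Regularized traces}
Throughout, $M$ is a closed connected Riemannian manifold of dimension $n\ge1$ and $E$ is a hermitian bundle. We fix a connection Laplacian $\Delta$ and put $\Lambda=(1+\Delta)^{1/2}$. Unless stated otherwise $p\ge1$, and $k=\lfloor p/2\rfloor$.

We write $\CL^m_p$ for $\CL^m(M,E;\R^p)$. Its local symbols are classical in $(\xi,\mu)$ jointly, and $\CL_p^{-\infty}$ is the space of Schwartz functions of $\mu$ with values in smoothing operators. The class of $A$ modulo $\CL_p^{-\infty}$ is $\sigma(A)$, and the principal symbol is $\sigma_0(A)$. An elliptic $A$ is invertible in the calculus if every $A(\mu)$ is invertible.

For $A\in\CL^m_p$ and $N>m+n$ the symbol valued trace of \cite{LP} is
\begin{equation}\label{eq:TR}
 \TR(A)(\mu)=\tr\Bigl(A(\mu)-\sum_{|\alpha|<N}\frac{\partial^\alpha A(0)}{\alpha!}\,\mu^\alpha\Bigr)
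 \quad\text{modulo polynomials.}
\end{equation}
It is tracial, and there is an asymptotic expansion
\begin{equation}\label{eq:exp}
 \int_{|\mu|\le R}\TR(A)(\mu)\,d\mu\sim\sum_{\alpha,l}a_{\alpha,l}R^\alpha\log^lR,\qquad R\to\infty .
\end{equation}
One sets $\fTR(A\,d\mu_1\wedge\dots\wedge d\mu_p)=a_{0,0}$. Polynomials do not affect the coefficients $a_{0,l}$.

\subsection{Divisor flows}
To treat both parities together, we call $A$ \emph{regular} if it is elliptic and invertible ($p$ odd), or an idempotent of order zero ($p$ even). For regular $A$ put $\eta_p(A)=\fTR\,\omega_p(A)$, where
\[
 \omega_p(A)=\begin{cases}
 \dfrac{2\,k!}{(-2\pi i)^{k+1}\,p!}\,(A^{-1}dA)^p,& p=2k+1,\\[2.5ex]
 -\dfrac{2}{(2\pi i)^k\,k!}\,\bigl(A-\tfrac12\bigr)(dA)^p,& p=2k.
 \end{cases}
\]
An \emph{admissible path} $(A_s)_{0\le s\le1}$ is a smooth path with regular endpoints. For odd $p$ it consists of elliptic elements of a fixed order; for even $p$, of elements of order zero with $\sigma(A_s)^2=\sigma(A_s)$. Its divisor flow is
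\begin{equation}\label{eq:DF}
 \DF\bigl((A_s)\bigr)=\tfrac12\bigl(\eta_p(A_1)-\eta_p(A_0)\bigr)-\int_0^1v_p(s)\,ds .
\end{equation}
We need only the following facts from \cite[Sections 1.5, 1.6, 2.3]{LMP} and \cite[Propositions 5.8, 6.3]{LP}.
\begin{enumerate}
\item[(D1)] $v_p(s)$ is local: it is the formal trace of an expression in $\sigma(A_s)$ and $\partial_s\sigma(A_s)$, and involves only finitely many terms of these symbols.
\item[(D2)] Where $A_s$ is regular for $s$ in an interval, $\partial_s\eta_p(A_s)=2v_p(s)$.
\item[(D3)] $\DF$ is additive under direct sums and invariant under smooth homotopies of admissible paths.
\end{enumerate}

\subsection{Square roots}
The next lemma is standard; we include the short proof.

\begin{lemma}\label{lem:root}
Let $T\in\CL^2_p$ be elliptic, with every $T(\mu)$ positive and invertible. Then $T^{\pm1/2}\in\CL_p^{\pm1}$, smoothly in additional parameters. Moreover $\sigma(T^{1/2})$ is the only square root of $\sigma(T)$ with positive principal symbol.
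\end{lemma}

\begin{proof}
For a positive definite matrix $b$ the equation $bx+xb=r$ has a unique solution. Solving order by order gives a self-adjoint $B\in\CL^1_p$ with $\sigma_0(B)>0$ and $S=B^2-T\in\CL_p^{-\infty}$, and shows that $\sigma(B)$ is unique. By G{\aa}rding's inequality we may add a smoothing term, compactly supported in $\mu$, so that $B\ge\varepsilon>0$. Then
\[
 T^{-1/2}-B^{-1}=\frac2\pi\int_0^\infty(T+t^2)^{-1}S\,(B^2+t^2)^{-1}\,dt .
\]
On each Sobolev space the two resolvents and their derivatives, in $\mu$ or in further parameters, are $O((1+t)^{-2})$ with at most polynomial growth in $\mu$. Hence the integral lies in $\CL_p^{-\infty}$.
\end{proof}

\section{Spectral flow as divisor flow in arbitrary order}

\subsection{Clifford suspensions}
Let $c:\R^p\to\operatorname{End}V$, $V=\C^{2^k}$, be the standard Clifford representation, so $c(\mu)^*=-c(\mu)$ and $c(\mu)^2=-|\mu|^2$. For odd $p$ it is normalized by $i^{k+1}c(e_1)\cdots c(e_p)=1$. For even $p$ the grading is $\gamma=i^kc(e_1)\cdots c(e_p)$.

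Let $D\in\CL^m(M,E)$ be self-adjoint and elliptic, with $m>0$. Fix a smooth even function $w>0$ on $\R$ with $w(\lambda)=|\lambda|^{1/m}$ for $|\lambda|\ge1$, and put $W=w(D)$.

For $\phi\in C_c^\infty(\R)$ the operator $\phi(D)$ is smoothing of finite rank. It depends smoothly on $D$, as one sees by compressing to the range of a Riesz projection. Since $W^{2m}=D^2+\phi(D)$ for such a $\phi$, the theorem of \textsc{Seeley} \cite{See} shows that $W^a\in\CL^a(M,E)$ for all real $a$, smoothly in $D$. The first order operator $DW^{1-m}$ has the same positive, negative and zero spectral subspaces as $D$. It equals $D$ if $m=1$.

\begin{definition}\label{def:susp}
A \emph{Clifford suspension} of $D$ is an operator
\[
 \cD(\mu)=H(\mu)\otimes I_V+I\otimes c(\mu),
\]
where $H\in\CL^1_p$ is self-adjoint for each $\mu$ and $H(0)=DW^{1-m}$.
\end{definition}

We omit tensor signs from now on. Since $\cD^*\cD=\cD\cD^*=H^2+|\mu|^2$, a Clifford suspension is elliptic, and it is invertible if and only if $D$ is. The possible choices of $H$ form a convex set.

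We pass to order zero as follows. Let $D$ and $H$ depend smoothly on a point of a compact manifold $X$, and let $D$ be invertible over a closed set $Y\subset X$. Choose a smooth $\varrho\ge0$ on $X$ with zero set $Y$. Using Lemma \ref{lem:root}, put
\[
 Q=\bigl(H^2+|\mu|^2+\varrho\, e^{-\Delta-|\mu|^2}\bigr)^{1/2},\qquad \cU=\cD Q^{-1},
\]
\[
 \Sigma_HD=\begin{cases}\cU,&p\text{ odd},\\ \frac12(I-\gamma\,\cU),&p\text{ even}.\end{cases}
\]
For even $p$ the operator $\gamma\cD$ is self-adjoint with square $H^2+|\mu|^2$. By the uniqueness in Lemma \ref{lem:root}, $\sigma(Q)$ commutes with $\sigma(\gamma\cD)$, so $\sigma(\Sigma_HD)$ is idempotent. In both parities $\Sigma_HD$ is regular over $Y$. Neither its symbol nor its restriction to $Y$ depends on $\varrho$. For a single invertible operator we take $X=Y$ to be a point. For a path with invertible endpoints we take $(X,Y)=([0,1],\{0,1\})$, and then $\Sigma_HD$ is an admissible path.

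\subsection{The Gaussian suspension}

\begin{lemma}\label{lem:gauss}
Let $W\in\CL^1(M,E)$ be positive, elliptic and invertible, and let $B\in\CL^a(M,E)$. Then $B\,e^{-|\mu|^2W^{-2}}\in\CL^a_p$, with principal symbol
\[
 \sigma_0(B)\,e^{-|\mu|^2\sigma_0(W)^{-2}},
\]
extended by zero to $\xi=0$. It depends smoothly on $B$ and $W$.
\end{lemma}

\begin{proof}
Let $\cG^a$ be the space of smooth families $U(t)$, $t\ge0$, such that $t^j\partial_t^lU$ is bounded in the pseudodifferential operators of order $a+2j-2l$, for all $j,l\ge0$. Let $\cF^a\subset\cG^a$ consist of those families whose local symbols have an asymptotic expansion, with respect to the scale $\cG^{a-i}$, in terms
\begin{equation}\label{eq:terms}
 \zeta(\xi)\,|\xi|^{a-i}\,u_i\bigl(x,\xi/|\xi|,t/|\xi|^2\bigr),\qquad i=0,1,\dots
\end{equation}
Here $\zeta$ is an excision function, and $u_i(x,\omega,\tau)$ is smooth and is Schwartz in $\tau\in[0,\infty)$. The composition formula gives $\CL^b(M,E)\cdot\cF^a\subset\cF^{a+b}$. Asymptotic sums exist by the usual cutoff construction, and $\bigcap_a\cF^a$ consists of the Schwartz functions of $t$ with smoothing values.

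\emph{1. We show that $e^{-tK}\in\cF^0$, where $K=W^{-2}$.} The operator $\partial_t+K$ maps $\cF^a$ to $\cF^{a-2}$. On leading terms it acts as $\partial_\tau+\kappa$, where $\kappa=\sigma_0(K)$ is positive definite on the cosphere bundle. The equation $(\partial_\tau+\kappa)u=f$ with Schwartz $f$ and prescribed $u|_{\tau=0}$ has a Schwartz solution. Solving successively and summing, we get $U\in\cF^0$ with leading term $e^{-\tau\kappa}$, such that $U(0)-I$ is smoothing and $S=(\partial_t+K)U\in\bigcap_a\cF^a$. The difference $U'=U-e^{-tK}$ satisfies
\[
 U'(t)=e^{-tK}U'(0)+\int_0^te^{-(t-t')K}S(t')\,dt' .
\]
By the spectral theorem, $e^{-tK}$ has norm $O((1+t)^{-N})$ as a map $H^{r+2N}\to H^r$. So $U'$ is rapidly decreasing as a map between any two Sobolev spaces. The same holds for its $t$-derivatives, because $\partial_tU'=S-KU'$. A derivative with respect to a further parameter satisfies $(\partial_t+K)\dot U'=\dot S-\dot KU'$, an equation of the same kind. This proves the claim and the smooth dependence.

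\emph{2. We show that $U(|\mu|^2)\in\CL^a_p$ for $U\in\cF^a$.} For $U\in\cG^a$ the kernel away from the diagonal is Schwartz in $t$. By the chain rule, a local symbol $u$ satisfies, for every $j$,
\[
 \bigl|\partial_x^\beta\partial_\xi^\delta\partial_\mu^\alpha u(x,\xi,|\mu|^2)\bigr|
 \le C\langle\xi\rangle^{a-|\alpha|-|\delta|}\bigl(1+|\mu|^2/\langle\xi\rangle^2\bigr)^{-j}.
\]
For large $j$ this is at most $C(\langle\xi\rangle^2+|\mu|^2)^{(a-|\alpha|-|\delta|)/2}$. Hence $U(|\mu|^2)$ is a parametric operator of order $a$.

The function $|\xi|^{a-i}u_i(x,\xi/|\xi|,|\mu|^2/|\xi|^2)$ is homogeneous in $(\xi,\mu)$ and vanishes to infinite order at $\xi=0$, $\mu\ne0$. So at $t=|\mu|^2$ the term \eqref{eq:terms} is a classical parametric symbol. The estimate above, applied to the remainders, shows that $U(|\mu|^2)$ is classical.
\end{proof}

By the lemma,
\begin{equation}\label{eq:h}
 H(\mu)=h(D,\mu),\qquad h(\lambda,\mu)=\lambda\,w(\lambda)^{1-m}e^{-|\mu|^2/w(\lambda)^2},
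\end{equation}
defines a Clifford suspension of $D$, which depends smoothly on $D$. We call it the \emph{Gaussian suspension}, and write $\Sigma D$ for the corresponding $\Sigma_HD$.

\subsection{Comparison of the eta invariants}
For invertible $D$, the function $\sum_\lambda\sgn(\lambda)|\lambda|^{-z}$, summed over the eigenvalues with multiplicity, extends meromorphically to $\C$. It is regular at $z=0$ by \cite{APS}, \textsc{Gilkey} \cite{Gil} and \textsc{Wodzicki} \cite{Wod}. Its value there is $\eta(D)$.

\begin{theorem}\label{thm:eta}
Let $D$ be an invertible self-adjoint elliptic classical pseudodifferential operator of order $m>0$. Then for every $p\ge1$
\[
 \eta_p(\Sigma D)=\eta(D).
\]
For odd $p$ the first order Gaussian suspension also satisfies $\eta_p(\cD)=\eta(D)$.
\end{theorem}

\begin{proof}
\emph{1. The form on an eigenspace.} For $(y_0,y)\in S^p\subset\R\times\R^p$ put $u=y_0+c(y)$. Consider the $p$-form on $S^p$ given by $\tr_V\omega_p(u)$ for odd $p$, and by $\tr_V\omega_p(\frac12(1-\gamma u))$ for even $p$. A rotation of $S^p$ multiplies $u$ on both sides by constant unitaries in the odd case, and conjugates $\gamma u$ in the even case. So this form is rotation invariant.

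Write $dy=dy_1\wedge\dots\wedge dy_p$. At the point $(1,0)$,
\[
 (u^{-1}du)^p=p!\,i^{-k-1}\,dy\quad(p\text{ odd}),\qquad
 (\gamma\,du)^p=p!\,i^k\gamma\,dy\quad(p\text{ even}).
\]
The form is therefore equal there to $k!\,\pi^{-k-1}dy$, respectively $(2k)!\,(4\pi)^{-k}(k!)^{-1}dy$. In both cases it is $2/|S^p|$ times the volume form.

On the $\lambda$-eigenspace of $D$, tensored with $V$, the operator $\cU$ is $u$ composed with the map $\mu\mapsto(h,\mu)/|(h,\mu)|$. Each eigenvector thus contributes $g(\lambda,\mu)\,d\mu$ to the trace of $\omega_p(\Sigma D)$, where
\[
 g(\lambda,\mu)=\frac{2}{|S^p|}\,\frac{h-\mu\cdot\partial_\mu h}{(h^2+|\mu|^2)^{(p+1)/2}} .
\]
This is a Schwartz function of $\mu$ with the sign of $\lambda$. As $|\mu|/|h|$ increases from $0$ to $\infty$ along each ray, the map is a diffeomorphism onto an open hemisphere. Hence $\int g(\lambda,\mu)\,d\mu=\sgn\lambda$. For $|\lambda|\ge1$ and $w=w(\lambda)$,
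\[
 g(\lambda,\mu)=\sgn(\lambda)\,w^{-p}G(|\mu|^2/w^2),\qquad
 G(\tau)=\frac2{|S^p|}\,\frac{(1+2\tau)e^{-\tau}}{(e^{-2\tau}+\tau)^{(p+1)/2}} .
\]

\emph{2. Summation over the spectrum.} Choose $J\ge1$ with $p+2J-2\ge n$, and compute \eqref{eq:TR} with $N=2J$ in an eigenbasis of $D$. Each of the finitely many eigenvalues with $|\lambda|<1$ contributes $\sgn\lambda$ to $a_{0,0}$, and nothing to the other $a_{0,l}$. The remaining eigenvalues contribute to the left side of \eqref{eq:exp} the sum
\[
 I(R)=\sum_{|\lambda|\ge1}\sgn(\lambda)\,\Psi\bigl(R/w(\lambda)\bigr),\qquad
 \Psi(r)=\int_{|\nu|\le r}(G-G_J)(|\nu|^2)\,d\nu,
\]
where $G_J$ is the Taylor polynomial of $G$ of degree $J-1$. We have $\Psi(r)=O(r^{p+2J})$ as $r\to0$, and
\[
 \Psi(r)=1-\sum_{i<J}c_i\,r^{p+2i}+O(r^{-\infty})\qquad\text{as }r\to\infty .
\]
So $\widetilde\Psi(z)=\int_0^\infty r^{-z-1}\Psi(r)\,dr$ converges absolutely for $p+2J-2<\operatorname{Re}z<p+2J$. It extends meromorphically to the left, with a simple pole of residue $1$ at $z=0$. By Weyl's law, $\sum w(\lambda)^{-z}$ converges absolutely in the same strip. Hence, in that strip,
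\[
 \int_0^\infty R^{-z-1}I(R)\,dR=\widetilde\Psi(z)\sum_{|\lambda|\ge1}\sgn(\lambda)\,|\lambda|^{-z/m}.
\]

By \eqref{eq:exp} the left side extends meromorphically. A term $\log^lR$ in the expansion of $I(R)$ produces the pole $l!\,z^{-l-1}$, and no other term produces a pole at $0$. The right side has at most a simple pole at $0$, with residue $\eta(D)-\sum_{|\lambda|<1}\sgn\lambda$. Therefore the expansion \eqref{eq:exp} for $\omega_p(\Sigma D)$ has
\begin{equation}\label{eq:nolog}
 a_{0,0}=\eta(D),\qquad a_{0,l}=0\quad(l\ge1).
\end{equation}

\emph{3. The first order version.} On an eigenspace $\cD=qu$, with $q>0$ scalar and even in $\mu$. With $\theta=u^{-1}du$ one has
\[
 (\cD^{-1}d\cD)^p=\theta^p+d\log q\wedge\theta^{p-1}.
\]
For odd $p\ge3$ the last term is traceless. For $p=1$ its coefficient is odd in $\mu$, as is its Taylor polynomial, so it contributes nothing to \eqref{eq:exp}.
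\end{proof}

\subsection{Comparison of the flows}

\begin{theorem}\label{thm:flow}
Let $(D_s)_{0\le s\le1}$ be a smooth path of self-adjoint elliptic classical pseudodifferential operators of order $m>0$, with $D_0$ and $D_1$ invertible. Let $\cD_s=H_s+c(\mu)$ be any smooth path of Clifford suspensions of $D_s$. Then for every $p\ge1$
\[
 \DF\bigl((\Sigma_{H_s}D_s)\bigr)=\SF\bigl((D_s)\bigr).
\]
For odd $p$ also $\DF((\cD_s))=\SF((D_s))$.
\end{theorem}

\begin{proof}
By convexity and (D3) we may take the Gaussian suspension. Choose $0=s_0<\dots<s_r=1$ and real numbers $a_1,\dots,a_r$, with $a_1=a_r=0$, such that $a_j$ is not an eigenvalue of $D_s$ for $s_{j-1}\le s\le s_j$. Let $\psi_j$ be an increasing diffeomorphism of $\R$ that is the identity outside a compact set and has $\psi_j(a_j)=0$. We take $\psi_1=\psi_r=\mathrm{id}$.

On $[s_{j-1},s_j]$ the operators $D^j_s=\psi_j(D_s)$ form a smooth invertible path. By \eqref{eq:h}, the Gaussian suspensions of $D^j_s$ and $D_s$ differ on finitely many eigenspaces, by Schwartz functions of $\mu$. So they have the same complete symbol. By Lemma \ref{lem:root}, so do $\Sigma D_s^j$ and $\Sigma D_s$. Now (D1), (D2) and Theorem \ref{thm:eta} give
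\[
 \int_{s_{j-1}}^{s_j}v_p(s)\,ds=\tfrac12\bigl(\eta(D^j_{s_j})-\eta(D^j_{s_{j-1}})\bigr).
\]
Inserting this in \eqref{eq:DF}, we find
\[
 \DF\bigl((\Sigma D_s)\bigr)=\sum_{j=1}^{r-1}\tfrac12\bigl(\eta(D^{j+1}_{s_j})-\eta(D^j_{s_j})\bigr).
\]
The $j$-th summand is the number of eigenvalues of $D_{s_j}$ between $a_{j+1}$ and $a_j$, with the sign of $a_j-a_{j+1}$. The sum of these numbers is the spectral flow. For odd $p$ the same argument applies to $\cD_s$.
\end{proof}

If the $D_s$ are first order differential operators, one may take $H_s=D_s$. This gives \cite[Theorems 3.1 and 3.4]{LMP}.

\section{Bott periodicity for the suspended calculus}

\subsection{Families}
Let $Z\to X$ be a smooth fibre bundle with fibre $M$ and a fibrewise metric. The base $X$ is a compact manifold, possibly with boundary, and $Y\subset X$ is closed. For $p\ge0$ let $\cA_p$ be the completion of the algebra of smooth families of scalar operators $A_x\in\CL^0(Z_x;\R^p)$ in the norm $\sup_{x,\mu}\|A_x(\mu)\|$. The principal symbol gives an exact sequence of $C^*$-algebras (see \cite{MN,LMN})
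\[
 0\longrightarrow\cJ_p\longrightarrow\cA_p\overset{\sigma_0}{\longrightarrow}C(S_p^*Z)\longrightarrow0 .
\]
Here $S^*_pZ$ is the sphere bundle of $T^*(Z/X)\oplus\R^p$, the ideal $\cJ_0$ consists of the continuous families of compact operators, and $\cJ_p=C_0(\R^p,\cJ_0)$.

Let $\cJ_p^Y$ be the ideal of elements of $\cJ_p$ that vanish over $Y$, and put $\cA_p^Y=\cA_p/\cJ^Y_p$. An element of $\cA^Y_p$ is a principal symbol over $X$, together with a family of operators over $Y$ that has this symbol. The irreducible representations are the evaluations of the symbol and of the operators. So a matrix over $\cA^Y_p$ is invertible exactly when its symbol and all the operators $A_y(\mu)$, $y\in Y$, are invertible.

Thus $K_p(\cA_p^Y)$, with the index read modulo $2$, is the group of stable homotopy classes of families that are elliptic (or almost idempotent) over $X$ and regular over $Y$. Operators on a vector bundle are turned into matrices by adding a complementary bundle.

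Multiplication operators give an inclusion $j:C(Z)\to\cA^Y_p$. For $p\ge1$ it is split by evaluating the symbol at $\xi=0$, $\mu=e_1$, and we put
\[
 \widetilde K_i(\cA_p^Y)=K_i(\cA^Y_p)/j_*K^i(Z).
\]
Finally, the boundary map for the ideal $\cJ^Y_p\subset\cA_p$ is an index map
\[
 \ind:K_p(\cA^Y_p)\longrightarrow K_{p+1}(\cJ^Y_p)\cong K^1(X,Y),\qquad p\ge0,
\]
which vanishes on $j_*K^p(Z)$. For $(X,Y)=(X'\times[0,1],X'\times\{0,1\})$ it takes values in $K^0(X')$. It is then the $K$-theoretic form of the divisor flow if $p\ge1$, and of the spectral flow if $p=0$; cf.\ \textsc{Dai--Zhang} \cite{DZ}.

\subsection{Deformation to the topological suspension}
Elements of $\cA_p$ need not have norm limits as $\mu\to\infty$. An example is $\mu_1(\Lambda^2+|\mu|^2)^{-1/2}$. We therefore compare $\cA_p$ with a suspension of $\cA_0$ by a deformation.

Let $\B$ be the radial compactification of $\R^p$, and put
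\[
 \cS_p=\{f\in C(\B,\cA_0):f(\partial\B)\subset C(Z)\},\qquad \cS_p^Y=\cS_p/\cJ_p^Y .
\]
The algebra $\cS_p$ contains $\cJ_p$ as an ideal. The space $S^*_pZ$ is the fibrewise join of $S^*_0Z$ and $S^{p-1}$. So assigning to $f$ the function $(z,\xi,\mu)\mapsto\sigma_0(f(\mu/|\xi|))(z,\xi)$ identifies $\cS_p/\cJ_p$ with $C(S^*_pZ)$. Thus $\cS_p$ and $\cA_p$ are extensions with the same ideal and the same quotient.

\begin{theorem}\label{thm:deform}
There is an asymptotic morphism $\Phi$ from $\cS_p$ to $\cA_p$ which, for every closed $Y\subset X$, induces isomorphisms
\[
 \Phi_*:K_i(\cS^Y_p)\longrightarrow K_i(\cA^Y_p).
\]
It induces the identity on the $K$-theory of $\cJ^Y_p$, of $C(S_p^*Z)$ and of $C(Z)$, and it commutes with the boundary maps.
\end{theorem}

\begin{proof}
\emph{1. A family of homomorphisms.} For $0<t\le1$ the map $\rho_t(\nu)=|\nu|^{t-1}\nu$ is a homeomorphism of $\B$ that fixes $\partial\B$. It is jointly continuous in $(t,\nu)$, and $\rho_1=\mathrm{id}$. For $\phi\in C(\B)$ define, by the spectral theorem,
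\[
 \pi_t(\phi)(\mu)=\phi\bigl(\rho_t(\mu\Lambda^{-1})\bigr).
\]
Then $\pi_t(\phi)=\pi_1(\phi\circ\rho_t)$. The functions $\nu_l/\langle\nu\rangle$ generate $C(\B)$ as a unital $C^*$-algebra, and $\pi_1$ sends them to $\mu_l(\Lambda^2+|\mu|^2)^{-1/2}$, which lies in $\CL^0_p$ by Lemma \ref{lem:root}. So $\pi_t$ maps $C(\B)$ to $\cA_p$.

The space $e^{-|\nu|^2}C(\B)$ is dense in $C_0(\R^p)$. Lemma \ref{lem:gauss}, after taking adjoints, therefore shows that $\pi_t(\phi)B\in\cA_p$ for $\phi\in C_0(\R^p)$ and $B\in\cA_0$. In all these cases
\begin{equation}\label{eq:symb}
 \sigma_0(\pi_t(\phi)B)=\phi\bigl(\rho_t(\mu/|\xi|)\bigr)\,\sigma_0(B).
\end{equation}

\emph{2. Two estimates.} We claim that as $t\to0$, uniformly in $(x,\mu)$,
\begin{equation}\label{eq:comm}
 \|[\pi_t(\phi),B]\|\to0,\qquad \|\pi_t(\phi)K-\phi(\rho_t\mu)K\|\to0
\end{equation}
for $\phi\in C(\B)$, $B\in\cA_0$ and $K\in\cJ_0$. By density we may assume that $B$ is a smooth classical family and $K$ a smooth family of smoothing operators. We may also assume that $\phi$ is smooth, constant near $0$, and independent of $|\nu|$ near $\partial\B$.

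For $\theta\in S^{p-1}$ put $\phi_\theta(u)=\phi(e^u\theta)$. The derivatives $\phi_\theta'$ form a bounded subset of $C_c^\infty(\R)$, and
\[
 \pi_t(\phi)(r\theta)=\phi_\theta(t\log r-t\log\Lambda).
\]
For self-adjoint $L$, the Fourier representation of $f$ gives
\[
 \|[f(L),B]\|\le\tfrac1{2\pi}\|\widehat{f'}\|_{L^1}\|[L,B]\| .
\]
Hence the first norm in \eqref{eq:comm} is at most $Ct\|[\log\Lambda,B]\|$. By the mean value theorem, the second is at most $Ct\|(\log\Lambda)K\|$. The operators $[\log\Lambda,B]$ and $(\log\Lambda)K$ are bounded, uniformly in $x$. At $\mu=0$ both expressions in \eqref{eq:comm} vanish. This proves the claim.

\emph{3. The asymptotic morphism.} For a $C^*$-algebra $\cA$ let $\mathfrak A(\cA)$ be the quotient of $C_b((0,1],\cA)$ by the functions that tend to $0$ as $t\to0$. By \eqref{eq:comm} and the nuclearity of $C(\B)$, the rule $\phi\otimes B\mapsto(\pi_t(\phi)B)_t$ defines a homomorphism on $C(\B)\otimes\cA_0$. Its values lie in $\mathfrak A$ of the algebra of all bounded operator families indexed by $(x,\mu)$.

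Now $\cS_p$ is the closed span of $C_0(\R^p)\otimes\cA_0$ and $C(\B)\otimes C(Z)$. By Step 1 we obtain $\Phi:\cS_p\to\mathfrak A(\cA_p)$, and $\Phi$ is the identity on $C(Z)$. By \eqref{eq:comm}, on $\cJ_p$ it is given by the automorphisms $\rho_t^*$. These preserve $\cJ_p^Y$, so $\Phi$ descends to $\cS^Y_p$. By \eqref{eq:symb}, on the quotient $C(S_p^*Z)$ it is again given by automorphisms $\rho_t^*$.

\emph{4. The five lemma.} We recall how a homomorphism $\Phi:\cS\to\mathfrak A(\cA)$ acts on $K$-theory. Let $\cT$ be the algebra of pairs $(f,u)\in\cS\oplus C_b((0,1],\cA)$ with $[u]=\Phi(f)$. The projection $\mathrm{pr}:\cT\to\cS$ is onto with contractible kernel, and $\Phi_*=(\mathrm{ev}_{t=1})_*\circ\mathrm{pr}_*^{-1}$.

If $\Phi$ maps an ideal to an ideal, the algebras $\cT$ for ideal, algebra and quotient form an exact sequence, by the $3\times3$ lemma. So $\Phi_*$ commutes with boundary maps. If $\Phi$ is given by the automorphisms $\rho_t^*$, then $f\mapsto(f,(\rho_t^*f)_t)$ splits $\mathrm{pr}$, and $\Phi_*=(\rho_1^*)_*=\mathrm{id}$. Both $\cS^Y_p$ and $\cA^Y_p$ are extensions of $C(S_p^*Z)$ by $\cJ_p/\cJ^Y_p$, so the five lemma completes the proof.
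\end{proof}

Let $\cC^Y=\{f\in C_0([0,\infty),\cA_0^Y):f(0)\in C(Z)\}$ be the mapping cone of $j:C(Z)\to\cA^Y_0$. It does not involve $p$.

\begin{theorem}\label{thm:period}
For all $p\ge1$ and all $i$ there are isomorphisms
\[
 \widetilde K_i(\cA^Y_p)\cong K_{i+p-1}(\cC^Y).
\]
In particular the groups $\widetilde K_p(\cA^Y_p)$, $p\ge1$, are all isomorphic to $K_1(\cC^Y)$. Their index maps correspond under these isomorphisms, up to signs depending only on $p$.
\end{theorem}

\begin{proof}
Evaluation at a point of $\partial\B$ is a homomorphism $\cS^Y_p\to C(Z)$, split by the constant functions. The complement of that point in $\B$ is homeomorphic to $\R^{p-1}\times[0,\infty)$. So the kernel is $C_0(\R^{p-1})\otimes\cC^Y$, and the first claim follows from Theorem \ref{thm:deform} and Bott periodicity.

In the same way, the corresponding kernel in $\cS_p$ is $C_0(\R^{p-1})\otimes\cC^X$, and its ideal $\cJ^Y_p$ is $C_0(\R^{p-1})\otimes C_0((0,\infty),\cJ_0^Y)$. Every index map is thus identified, up to sign, with the boundary map of
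\[
 0\to C_0((0,\infty),\cJ_0^Y)\to\cC^X\to\cC^Y\to0 .\qedhere
\]
\end{proof}

\subsection{The Clifford suspension in $K$-theory}
Let $D$ be a smooth family of self-adjoint elliptic matrix operators of positive order, invertible over $Y$. Its negative spectral projections over $Y$ and those of its symbol over $X$ define a projection $P=\frac12(1-\sgn D)$ over $\cA^Y_0$. We write $[D]\in K_0(\cA^Y_0)$ for its class.

\begin{theorem}\label{thm:exact}
Every element of $K_0(\cA^Y_0)/j_*K^0(Z)$ is represented by a first order family $D$. For every $p\ge1$ there is an exact sequence
\[
 K^0(Z)\xrightarrow{j_*}K_0(\cA^Y_0)\xrightarrow{\Sigma_*}\widetilde K_p(\cA^Y_p)\longrightarrow K^1(Z)\xrightarrow{j_*}K_1(\cA^Y_0),
\]
in which $\Sigma_*[D]=[\Sigma_HD]$ for every Clifford suspension of $D$. Moreover $\ind\circ\Sigma_*=\pm\ind$, with a sign depending only on $p$.
\end{theorem}

\begin{proof}
\emph{1. Representatives.} Modulo $j_*K^0(Z)$, every class is that of a projection $P$. Approximate a self-adjoint lift of $1-2P$ by a smooth self-adjoint family $F$ of order zero, and put $D=\Lambda^{1/2}F\Lambda^{1/2}$. Over $\cA_0^Y$ we have $\sgn D=G^*FG$, where $G=\Lambda^{1/2}|D|^{-1/2}$ is invertible. Since $G\oplus G^{-1}$ is connected to the identity, $[D]=[P]$.

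\emph{2. The exact sequence.} Define $\Sigma_*$ as multiplication by a Bott generator of $K_p(C_0(\R^p))$, followed by the inclusion $C_0(\R^p,\cA^Y_0)\subset\cS^Y_p$ and by $\Phi_*$. Under Theorem \ref{thm:period} this is, up to sign, the map induced by $C_0((0,\infty),\cA^Y_0)\subset\cC^Y$. So the stated sequence is the exact sequence of the mapping cone. The statement on the index follows from the naturality of boundary maps.

\emph{3. Identification of $\Sigma_*$.} Let $L$ be an invertible matrix, with $\gamma L$ self-adjoint if $p$ is even. Write $\langle L\rangle\in\widetilde K_p$ for the class of $L$ if $p$ is odd, and for the class of the negative spectral projection of $\gamma L$ if $p$ is even. Thus $[\Sigma_HD]=\langle\cU\rangle$. Put
\[
 \alpha(\nu)=\frac2{1+|\nu|^2},\qquad\beta(\nu)=\frac{2c(\nu)}{1+|\nu|^2}.
\]
The unitary $1-\alpha+\beta$ is $y_0+c(y)$ composed with inverse stereographic projection. It represents a Bott generator \cite{ABS}, and we use this generator in Step 2.

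The product of the generator with $[P]$ is $\langle1-\alpha P+\beta P\rangle$. Adding $s\beta(1-P)$, $0\le s\le1$, preserves invertibility, so this class equals $\langle1-\alpha P+\beta\rangle$. Consequently, for small $t$, the element
\[
 L_t=1-\pi_t(\alpha^{1/2})\,P\,\pi_t(\alpha^{1/2})+\pi_t(\beta)
\]
is invertible over $\cA^Y_p$, and $\Sigma_*[D]=\langle L_t\rangle$.

It remains to show that $L'=(1-s)L_t+s\,\cU$ is invertible for $0<s\le1$. At $\mu=0$ both $L_t$ and $\cU$ are equal to $\sgn D$. For $\mu\ne0$ each has the form $H'(\mu)+c(\mu)T'(\mu)$, where $H'$ and $T'$ act trivially on $V$, $H'$ is self-adjoint and $T'\ge0$. For $\cU$ the operator $T'=Q^{-1}$ is injective. Hence $L'(\mu)$ has the same form, with $T'$ positive and injective. On the eigenspaces of $c(\mu)$ it is $H'\pm i|\mu|T'$, so $L'(\mu)$ and its adjoint are injective.

This reasoning applies both to the principal symbols over $X$ and to the operators over $Y$. For the symbols it shows that $L'$ is elliptic. The operators $L'_y(\mu)$ are then Fredholm, and therefore invertible. So $\langle L_t\rangle=\langle\cU\rangle$.
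\end{proof}

\subsection{The Euler obstruction}

\begin{theorem}\label{thm:euler}
For every $p\ge1$, the Clifford suspension induces an injection
\[
 K_0(\cA^Y_0)/j_*K^0(Z)\longrightarrow\widetilde K_p(\cA^Y_p).
\]
\begin{enumerate}
\item It is bijective if $X$ is a point or an interval.
\item It is bijective if $T(Z/X)$ has a nowhere vanishing section, in particular if $Z=X\times M$ and $\chi(M)=0$.
\item If $M$ is orientable with $\chi(M)\ne0$, $X=S^1$, $Z=S^1\times M$ and $Y=\emptyset$, its cokernel is infinite cyclic.
\end{enumerate}
\end{theorem}

\begin{proof}
By Theorem \ref{thm:exact} the map is injective, and its cokernel is the kernel of $j_*$ on $K^1(Z)$. This kernel is contained in the kernel of the pull-back $K^1(Z)\to K^1(S_0^*Z)$, and equals it if $Y=\emptyset$. A section of $S_0^*Z\to Z$ makes the pull-back injective. This proves (2), and also (1) when $\chi(M)=0$.

Suppose $\chi(M)\neq0$, so that $n$ is even. Let $N^i$ be the kernel of $K^i(M)\to K^i(S^*M)$. The cosphere bundle has a section outside an open ball $O\subset M$. An element of $N^i$ therefore vanishes on $M\setminus O$, and comes from $K^i_c(O)$. This group is $0$ for $i=1$ and $\Z$ for $i=0$. So $N^1=0$, which proves (1), and $N^0$ is cyclic.

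In case (3) the cokernel is $N^0\oplus N^1=N^0$. Let $E^\pm$ be the two halves of the complexified exterior bundle, between which the signature operator acts. Its symbol shows that $[E^+]-[E^-]\in N^0$. The Chern character of this class is $\pm2^{n/2}$ times the Euler class of $M$, so the class has infinite order.
\end{proof}

For orientable $M$, then, the Clifford suspension reaches all families of parametric operators on $M$ if and only if $\chi(M)=0$. For other fibres and for nontrivial bundles the cokernel is given by Theorem \ref{thm:exact}; we do not evaluate it further.

\section{Divisor flow as spectral flow}

\subsection{Desuspension}
We now return to smooth operators on a single manifold $M$, with no assumption on its topology. A \emph{bundle map} will mean a regular element given by a smooth bundle endomorphism independent of $\mu$. Bundle maps have $\eta_p=0$, and paths of them have $\DF=0$.

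\begin{theorem}\label{thm:converse}
Let $p\ge1$.
\begin{enumerate}
\item Let $(A_s)$ be an admissible path in $\CL^0(M,E;\R^p)$. There are a path $(D_s)$ of first order self-adjoint elliptic pseudodifferential operators on $M$ with invertible endpoints, and paths $(g_s)$, $(g'_s)$ of bundle maps, such that $(A_s\oplus g_s)$ is smoothly homotopic to $(\Sigma D_s\oplus g_s')$ through admissible paths. In particular
\[
 \DF\bigl((A_s)\bigr)=\SF\bigl((D_s)\bigr).
\]
\item Let $A\in\CL^0(M,E;\R^p)$ be regular. There are an invertible first order self-adjoint elliptic pseudodifferential operator $D$ on $M$, bundle maps $g$, $g'$, and a smooth path of regular elements from $A\oplus g$ to $\Sigma D\oplus g'$. With $v_p$ the local variation along this path,
\[
 \eta_p(A)=\eta(D)-2\int_0^1v_p(s)\,ds .
\]
\end{enumerate}
In both cases the class $[D]$ is unique modulo $j_*K^0(Z)$.
\end{theorem}

\begin{proof}
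Take $(X,Y)=([0,1],\{0,1\})$ in (1), and let $X=Y$ be a point in (2). By Theorems \ref{thm:exact} and \ref{thm:euler}(1) there is a first order family $D$ with $[A]=[\Sigma D]$ in $\widetilde K_p(\cA^Y_p)$, and its class is unique as stated. After adding suitable bundle maps, the two classes agree in $K_p(\cA^Y_p)$.

Consider the Fr\'echet algebra of pairs made of a smooth family of complete symbols of order zero over $X$ and operators over $Y$ with these symbols. It maps to $\cA^Y_p$ with dense image. By the parametrix construction, an element is invertible if and only if its image is. The density theorem (\textsc{Bost} \cite[Th\'eor\`eme A.2.1]{Bos}) says that such a map induces isomorphisms in $K$-theory. So, after further stabilization, the two elements are joined by a smooth path of invertibles, or of idempotents, over this algebra.

In case (2) this is the required path. In case (1) we lift the complete symbols to a smooth family of operators and correct it by smoothing operators to match the given ones on the boundary. The two formulas now follow from (D3) and Theorem \ref{thm:flow}, and from (D2) and Theorem \ref{thm:eta}.
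\end{proof}

For odd $p$, paths of any integer order $m$ reduce to order zero on multiplying by $(\Lambda^2+|\mu|^2)^{-m/2}$. This does not change the divisor flow, by \cite[Theorem 2.6]{LMP}.

\begin{remark}\label{rem:diff}
Theorem \ref{thm:converse} fails if $D$ is required to be a first order differential operator. Let $X=Y$ be a point. The symbol class of $D$ defines a map $K_0(\cA_0)/j_*K^0(M)\to K^1_c(T^*M)$. It is onto, because $K^1(M)\to K^1(S^*M)$ is injective and every projection-valued symbol comes from an invertible $D$.

For a first order differential operator, $\sigma_0(D)(x,-\xi)=-\sigma_0(D)(x,\xi)$. So the antipodal map acts on its class by $-1$. On $H^*_c(T^*M;\mathbb Q)$ that map acts by $(-1)^n$. For even $n$, the classes of such operators are therefore torsion. On the other hand, the rank of $K^1_c(T^*M)$ is the sum of the odd Betti numbers of $M$.
\end{remark}

\subsection{Regularity of the higher eta invariants}
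Desuspension transfers the regularity theorem for the $\eta$-function to every number of parameters.

\begin{corollary}
Let $A\in\CL^0_p$ be regular. Then the expansion \eqref{eq:exp} for $\omega_p(A)$ has $a_{0,l}=0$ for all $l\ge1$. Equivalently, $\eta_p(A)$ is unchanged by the substitution $\mu\mapsto t\mu$, $t>0$.
\end{corollary}

\begin{proof}
Let $B$ have integer order, and let $b_d$ be the component of degree $d$ of its local symbol. If $d+n<0$, then $b_d$ contributes to $\TR(B)$ a function homogeneous of degree $d+n$ for $|\mu|\ge1$. If $d+n\ge0$, the same holds for high derivatives of its contribution, so it gives only terms of nonnegative degree. Hence $a_{0,l}=0$ for $l\ge2$, and
\[
 a_{0,1}=\res(B):=(2\pi)^{-n}\int_M\int_{|\xi|^2+|\mu|^2=1}\tr b_{-n-p}.
\]

The functional $\res$ is a trace, because $\TR$ is tracial. It vanishes on $\mu$-derivatives, by Stokes' theorem on the sphere. So it defines a closed graded trace on $p$-forms, and $\res\omega_p(A)$ is constant along smooth paths of regular elements. It vanishes for bundle maps, and for $\Sigma D$ by \eqref{eq:nolog}. Theorem \ref{thm:converse}(2) gives the first claim. The second is equivalent to it, since the substitution replaces $R$ by $tR$ in \eqref{eq:exp}.
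\end{proof}

\end{document}
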